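\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Ob}{\overline{\Omega}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title[Inverse inequalities and the shape parameter]{Inverse inequalities, Runge's phenomenon and the shape parameter for Gaussian and multiquadric kernels on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which shape parameters interpolation by Gaussians, multiquadrics and inverse multiquadrics converges on quasi-uniform scattered nodes in a bounded Lipschitz domain of any dimension. The results rest on an inverse inequality that is uniform in the shape parameter, and on an exponential lower bound for the Lebesgue constant of every such node set.
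For the Gaussian of width $\sigma$ and mesh size $h$, the interpolants converge in $L_2$ for all real analytic functions if and only if $\sigma/h\to\infty$ and $\sigma^2/h\to0$. There are similar criteria for Gevrey and for smooth functions, and we find the order of the optimal width in each case. On Sobolev classes, every choice of the width loses a fixed fraction of the optimal convergence order.
For a fixed width and dimension at least two, Gaussian interpolation can diverge even for entire functions. The critical order of growth is exactly two.
\end{abstract}
\keywords{Inverse inequality, Lebesgue constant, shape parameter, Gaussian kernel, multiquadric, Runge phenomenon}
\subjclass[2020]{41A17, 41A25, 65D05, 65D12}
\maketitle

\section{Introduction}\label{sec:intro}

An inverse inequality controls a strong norm of a trial function by a weaker one, at a price that depends on the discretization. In interpolation the weaker norm is that of the data, and the price is a Lebesgue constant. Its size decides whether a method that is accurate for very smooth functions still converges for rougher ones.

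For polynomials in one variable the situation is classical. Equispaced nodes have exponentially large Lebesgue constants, and the interpolants of an analytic function may diverge. This is Runge's phenomenon; see \cite{CR,PTK} for quantitative versions. Kernels whose Fourier transform decays algebraically behave much better. For them, inverse inequalities hold with algebraic constants \cite{DMS,NWW,SunLing}, and interpolation on quasi-uniform nodes converges at the optimal order well outside the native space \cite{NWW}. Sun and Ling \cite{SunLing} have recently proved such inequalities for the full range of Sobolev orders on Lipschitz domains and embedded manifolds.

This theory does not cover the Gaussian, the multiquadric or the inverse multiquadric, which are among the most widely used kernels. Their native spaces consist of analytic functions, and that of the Gaussian does not even contain the constants. Their performance also depends strongly on the width $\sigma$ of the kernel, whose reciprocal is called the shape parameter. Narrow kernels lead to stagnating errors and wide kernels to Runge oscillations \cite{Boyd,Fasshauer,FZ,LS}. As the survey in Section~\ref{sec:survey} explains, the existing rigorous results concern the native space, one variable, or lattice-like nodes. For scattered nodes in a bounded domain the basic question has, to our knowledge, remained unanswered: \emph{for which widths, and for which functions, does interpolation by these kernels converge?}

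Our objective is to answer this question for quasi-uniform nodes of mesh size $h$, in every dimension. We treat all kernels whose Fourier transform decays like $\exp(-c|\xi|^\beta)$ with $\beta\ge1$. Thus $\beta=2$ for the Gaussian and $\beta=1$ for the multiquadrics. The answer is governed by the length
\[
\ell=\sigma^\beta h^{1-\beta}.
\]
For $\ell\le1$ and large $\sigma/h$, the logarithm of the $L_2$ Lebesgue constant is comparable to $(\sigma/h)^\beta$ for \emph{every} quasi-uniform set (Theorems~\ref{thm:inverse} and~\ref{thm:runge}). This leads to two-sided error bounds (Theorem~\ref{thm:error}) and to necessary and sufficient conditions for convergence (Theorem~\ref{thm:criteria}). If $\sigma/h\to\infty$, the interpolants converge in $L_2$ for all functions of a given class exactly under the following conditions.
\[
\begin{array}{l|c|c}
 & \text{Gaussian} & \text{multiquadrics}\\ \hline
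\text{real analytic functions} & \sigma=o(\sqrt h\,) & \sigma=o(1)\\
C^\infty\text{ functions} & \sigma=O\big(h\sqrt{\log(1/h)}\,\big) & \sigma=O\big(h\log(1/h)\big)
\end{array}
\]
For the Gaussian, the condition $\sigma/h\to\infty$ is necessary as well. A width $\sigma=\kappa\sqrt h$, with $\kappa$ small in terms of the region of analyticity, gives the optimal rate $e^{-c/h}$ for analytic functions, however thin that region is. On the Sobolev space $H^s$, in contrast, no width gives an order better than $(1-\theta)s$, where $\theta>0$ does not depend on $s$ (Theorem~\ref{thm:optimal}).

For $\ell\gg1$ a second instability appears in dimensions $d\ge2$. Refining one line of a grid and displacing one node by a tiny amount makes the Lebesgue constant as large as $\ell^{1/h}$ (Theorem~\ref{thm:displaced}). As a result, Gaussian interpolation with a fixed width converges on all quasi-uniform sequences for entire functions of order at most two, and can diverge for every larger order (Theorem~\ref{thm:fixed}). In one variable it converges for all entire functions \cite{Yarotsky}.

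Section~\ref{sec:prelim} fixes the notation and the class of kernels, and Section~\ref{sec:survey} reviews earlier work. Section~\ref{sec:inverse} contains the inverse inequalities and the lower bounds for Lebesgue constants. They are applied to convergence in Section~\ref{sec:convergence}. Section~\ref{sec:conclusion} lists what remains open.

\section{Notation and preliminaries}\label{sec:prelim}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain, normalized so that $0\in\Omega$ and $\operatorname{diam}\Omega\le1$. We write $B(z,r)$ for closed balls, $B_r=B(0,r)$, and $\be_i$ for the coordinate vectors. By the cone condition there is $\vartheta\in(0,1)$ such that
\begin{equation}\label{eq:cone}
\Omega\cap B(z,r)\ \text{contains a ball of radius }\vartheta r
\qquad(z\in\Ob,\ 0<r\le1).
\end{equation}
A finite set $X\subset\Ob$ has the \emph{fill distance} and \emph{separation radius}
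\[
h_{X,\Omega}=\sup_{z\in\Omega}\min_{x\in X}|z-x|,\qquad
q_X=\tfrac12\min_{x,x'\in X,\ x\ne x'}|x-x'|.
\]
We call $X$ \emph{$(h,\rho)$-uniform} if $h_{X,\Omega}\le h\le\rho\,q_X$. A sequence of such sets with $h\to0$ and fixed $\rho$ is \emph{quasi-uniform}. We use the norms
\[
\|v\|_X=\Big(h^d\sum_{x\in X}|v(x)|^2\Big)^{1/2},\qquad
\|v\|_*=\|v\|_{L_2(\Omega)}+h^{d/2}\|v\|_{L_\infty(\Omega)}.
\]

Functions are real valued on $\R^d$. The Fourier transform is unitary, $\|\cdot\|$ is the norm of $L_2(\R^d)$, and $|v|_s=\||\xi|^s\widehat v\|$. The space $\B_\omega$ consists of all $F\in L_2(\R^d)$ with $\widehat F$ supported in $B_\omega$. The polynomials of degree at most $k$ form the space $\Pi_k$. For $p\in\Pi_k$ and $B=B(z,r)$, the inequalities of Chebyshev and Nikolskii give
\begin{equation}\label{eq:poly}
|p(x)|\le\big(2\max\{1,|x-z|/r\}\big)^k\|p\|_{L_\infty(B)},\qquad
\|p\|_{L_\infty(B)}\le C^{k+1}r^{-d/2}\|p\|_{L_2(B)}.
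\end{equation}

Errors are studied on two scales of spaces. The Sobolev space $H^s(\Omega)$, $s>d/2$, is the restriction of $H^s(\R^d)$, and $C^\infty(\Ob)=\bigcap_sH^s(\Omega)$. For $\gamma\ge1$ and $R\ge1$, let $G^\gamma_R$ be the Banach space of smooth functions on $U_R=\{x:\dist(x,\Omega)<1/R\}$ with
\[
\|f\|_{G_R^\gamma}=\sup_\alpha\frac{\|D^\alpha f\|_{L_\infty(U_R)}}{R^{|\alpha|}(|\alpha|!)^\gamma}<\infty .
\]
The union $G^\gamma=\bigcup_RG^\gamma_R$ is the Gevrey class of order $\gamma$. In particular, $G^1$ consists of all functions that are real analytic near $\Ob$.

Unless stated otherwise, positive constants $c$ and $C$ depend only on $\Omega$, $\rho$ and the unscaled kernel $\phi$. Subscripts indicate further dependence. The factors hidden in $\lesssim$ and $\sim$ may also depend on the smoothness parameters $s,\gamma,R$. No constant depends on $X$ or $h$, and only in Theorem~\ref{thm:fixed} may constants depend on $\sigma$.

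\subsection{Analytic kernels and their native spaces}
Let $\phi$ be even and continuous. We assume that it has a generalized Fourier transform of order $m$ \cite[Definition~8.9]{Wendland}, continuous away from the origin, with
\begin{equation}\label{eq:decay}
c_1e^{-c_2|\xi|^\beta}\le\widehat\phi(\xi)\le c_3|\xi|^{-a}e^{-c_4|\xi|^\beta},\qquad \xi\ne0 .
\end{equation}
Here $c_i>0$, $\beta\ge1$, $a\ge0$, and $m$ is the least nonnegative integer with $a<d+2m$. By \cite[Chapters~6 and~8]{Wendland}, this includes the following kernels.
\begin{itemize}
\item The Gaussian $e^{-|x|^2}$ has $\beta=2$ and $a=m=0$.
\item The inverse multiquadrics $(1+|x|^2)^{-t}$, $t>0$, have $\beta=1$ and $m=0$. One can take $a=0$ if $t>d/2$.
\item The multiquadric $-(1+|x|^2)^{1/2}$ has $\beta=1$, $a=d+1$ and $m=1$.
\end{itemize}
For a width $\sigma>0$, the trial space is
\[
V_X=\Big\{\sum_{x\in X}c_x\,\phi\Big(\frac{\cdot-x}{\sigma}\Big)+p\ :\ p\in\Pi_{m-1},\ \sum_{x\in X}c_x\,p'(x)=0\ \text{ for all }p'\in\Pi_{m-1}\Big\},
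\]
where $\Pi_{-1}=\{0\}$. For small $h$, every $f$ has a unique interpolant $I_Xf\in V_X$ on $X$. The \emph{Lebesgue constants} are
\[
\Lambda_2=\sup_{0\neq u\in V_X}\frac{\|u\|_{L_2(\Omega)}}{\|u\|_X},\qquad
\Lambda_\infty=\sup_{0\ne u\in V_X}\frac{\|u\|_{L_\infty(\Omega)}}{\max_X|u|}.
\]

We normalize the native semi-inner product and seminorm by
\[
\langle v,v'\rangle_\cN=\int_{\R^d\setminus\{0\}}\frac{\widehat v(\xi)\,\overline{\widehat{v'}(\xi)}}{\widehat\phi(\sigma\xi)}\,\d\xi,\qquad |v|_\cN=\langle v,v\rangle_\cN^{1/2}.
\]
Let $\cN$ be the space of sums $F+u$ with $F\in L_2(\R^d)$, $|F|_\cN<\infty$ and $u\in V_X$. If $u\in V_X$ has coefficients $c_x$, then $\langle v,u\rangle_\cN=(2\pi)^{d/2}\sigma^d\sum_xc_xv(x)$ for all $v\in\cN$ \cite[Chapter~10]{Wendland}. So $V_X$ is orthogonal to the elements of $\cN$ that vanish on $X$, and
\begin{equation}\label{eq:pyth}
|I_Xv|_\cN^2+|v-I_Xv|_\cN^2=|v|_\cN^2,\qquad v\in\cN .
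\end{equation}

For $h\le\sigma$ and $h\le1$ we introduce the three parameters
\begin{equation}\label{eq:params}
\ell=\sigma^\beta h^{1-\beta},\qquad n=\frac{\min\{\ell,1\}}{h},\qquad \Psi=n\,(1+\log_+\ell).
\end{equation}
Then $\Psi\ge n\ge1$ and $\Psi\sim h^{-1}\log(1+\ell)$. If $\ell\le1$, then $\Psi=n=(\sigma/h)^\beta$.

\begin{lemma}\label{lem:native}
Let $k_0$ be the least even integer with $k_0\ge\max\{a,2m\}$. For $v\in\cN$ and $|\alpha|=k\ge k_0$,
\begin{equation}\label{eq:deriv}
|v|_k+\sigma^{d/2}\|D^\alpha v\|_{L_\infty(\R^d)}\le C\big(Ck^{1/\beta}/\sigma\big)^k|v|_\cN ,
\end{equation}
where $0^0=1$. For $F\in\B_\omega$,
\begin{equation}\label{eq:blnorm}
|F|_\cN\le C\exp\big(C(\sigma\omega)^\beta\big)\|F\|.
\end{equation}
The constants depend only on $\phi$.
\end{lemma}

\begin{proof}
Since $k\ge2m$, the distributional Fourier transform of $D^\alpha v$ is the function $(i\xi)^\alpha\widehat v$. By Cauchy--Schwarz and scaling, the two terms in \eqref{eq:deriv} are at most $\sigma^{-k}|v|_\cN$ times the supremum and the $L_2$ norm of $|\xi|^k\widehat\phi(\xi)^{1/2}$, respectively. Both are at most $C(Ck^{1/\beta})^k$ by the upper bound in \eqref{eq:decay}. The lower bound in \eqref{eq:decay} gives \eqref{eq:blnorm}.
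\end{proof}

\section{Survey of stability and convergence results for analytic kernels}\label{sec:survey}

\subsection{Inverse inequalities and Lebesgue constants}
For kernels of finite smoothness, De Marchi and Schaback \cite{DMS} bounded $\Lambda_2$ uniformly on quasi-uniform sets. They noted that their analysis does not apply to infinitely smooth kernels, for which their experiments show much worse behavior. Bernstein and Nikolskii inequalities in the case of finite smoothness are found in \cite{HRW,NWW,SunLing}; see \cite{Mirzaei} for scaled kernel spaces. Sharp inverse theorems for Sobolev kernels, including the role of the shape parameter, are due to Wenzel and Santin \cite{Wenzel,WS}.

For the kernels \eqref{eq:decay}, the standard inverse inequality is the lower bound $\exp(-C(\sigma/q_X)^\beta)$ for the least eigenvalue of the kernel matrix; see \cite{Schaback95} and \cite[Chapter~12]{Wendland}. For a fixed Gaussian its exponent has order $h^{-2}$, while the known error bounds have exponents of order $h^{-1}\log(1/h)$. Theorem~\ref{thm:inverse} is this standard bound if $\ell\le1$, and improves it to the correct order if $\ell>1$. Nielsen \cite{Nielsen} has recently shown that isotropic Bernstein inequalities in terms of the number of centers fail for Gaussians when $d\ge2$. His examples use centers on a short line segment, so they are not quasi-uniform.

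Coppersmith and Rivlin \cite{CR} found the maximal growth of a polynomial that is bounded at equispaced points. Platte, Trefethen and Kuijlaars \cite{PTK} deduced that exponential convergence from such points forces exponential instability. The proof of Theorem~\ref{thm:runge} follows their scheme. It needs a substitute for the Coppersmith--Rivlin polynomial for scattered nodes in several variables, localized to the length $\ell$.

\subsection{Convergence outside the native space}
Exponential convergence in the native space goes back to Madych and Nelson \cite{MN}. Madych \cite{Madych} tracked the shape parameter for very smooth data, and Rieger and Zwicknagl \cite{RZ} gave the corresponding sampling inequalities. Lemma~\ref{lem:sampling} is a version of these results that is uniform in $\sigma$. Splitting off a band-limited part in order to leave the native space is the method of Narcowich, Ward and Wendland \cite{NWW}, and we use it in Lemma~\ref{lem:direct}.

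On infinite lattices, Gaussian interpolation stagnates if $\sigma/h$ is fixed \cite{Buhmann}, and it attains the Sobolev order if $\sigma$ is fixed \cite{HMNW}. Hamm \cite{Hamm} extended the latter result to nodes on the line that generate Riesz bases of exponentials.

The closest earlier work concerns an interval. Platte and Driscoll \cite{PD} used potential theory to describe the Runge region of Gaussians with equispaced centers, and the scaling $\sigma^2\sim h$ appears in their analysis. Platte \cite{Platte} studied convergence rates for analytic functions further. Fornberg and Zuev \cite{FZ} and Boyd \cite{Boyd} examined, largely by experiment, how the shape parameter should be chosen to suppress the oscillations. Yarotsky \cite{Yarotsky} proved that for a fixed width and arbitrary nodes on an interval, Gaussian interpolation converges for functions analytic in a sufficiently large domain.

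Theorem~\ref{thm:fixed} shows that Yarotsky's theorem fails in several variables, even on quasi-uniform nodes. The example is suggested by the flat limit of Gaussian interpolation \cite{Schaback05}, which is the least interpolant of de Boor and Ron \cite{dBR} and depends discontinuously on the nodes.

\section{Inverse inequalities in bounded Lipschitz domains}\label{sec:inverse}

We combine three tools: windowed polynomials, band-limited interpolation, and a sampling inequality. The following hypotheses are used throughout.

\begin{assumption}\label{ass}
The kernel $\phi$ satisfies \eqref{eq:decay}. The set $X\subset\Ob$ is $(h,\rho)$-uniform with $h\le h_0$, where $h_0>0$ is sufficiently small in terms of $\Omega$, $\phi$ and $\rho$. The width satisfies $\sigma\ge h$, and $\ell$, $n$, $\Psi$ are given by \eqref{eq:params}.
\end{assumption}

The first lemma turns polynomials into elements of the native space.

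\begin{lemma}\label{lem:window}
Let $0<\lambda\le2$, $1\le r\le2/\lambda$, $p\in\Pi_k$, and
\[
w(x)=w_{\lambda,k}(x)=\Big(\frac{\sin\lambda|x|}{\lambda|x|}\Big)^{k+d}.
\]
Then $pw\in\B_{\lambda(k+d)}$ and
\begin{equation}\label{eq:window}
\|pw\|\le C\lambda^{-d/2}\Big(\frac4{\lambda r}\Big)^k\|p\|_{L_\infty(B_r)}.
\end{equation}
In particular, if $\ell\ge1$, $\lambda=\ell^{-1/\beta}$ and $k\le K/h$, then
\begin{equation}\label{eq:window2}
w\ge e^{-C_K\Psi}\ \text{ on }B_1,\qquad |pw|_\cN\le e^{C_K\Psi}\|p\|_{L_\infty(B_1)},
\end{equation}
where $C_K$ depends only on $K$ and $\phi$.
\end{lemma}

\begin{proof}
The function $\sin(\lambda|x|)/(\lambda|x|)$ extends to an entire function bounded by $e^{\lambda|\operatorname{Im}z|}$. So the Paley--Wiener--Schwartz theorem gives the statement on the spectrum. By \eqref{eq:poly},
\[
|p(x)w(x)|\le\big(4/(\lambda r)\big)^k\min\{1,(\lambda|x|)^{-d}\}\,\|p\|_{L_\infty(B_r)},
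\]
which gives \eqref{eq:window}. For \eqref{eq:window2}, note that $w\ge(\sin1)^{k+d}$ on $B_1$ and $(\sigma\lambda/h)^\beta=1/h$. Now use \eqref{eq:blnorm}, and \eqref{eq:window} with $r=1$.
\end{proof}

The next lemma is standard; compare \cite{NWW}. We record a version with a spectral gap.

\begin{lemma}\label{lem:bandlimited}
Suppose Assumption~\ref{ass} holds. There are $\omega=C/h$ and a linear map $y\mapsto F_y$ from $\R^X$ to $\B_\omega$ such that
\[
F_y|_X=y,\qquad \|F_y\|\le C\|y\|_X,\qquad \widehat{F_y}=0\ \text{ on }B_{1/h}.
\]
Moreover, for $s>d/2$ and $v\in H^s(\R^d)$,
\begin{equation}\label{eq:pp}
\|v\|_X+\|v\|_*\le C_s\big(\|v\|+h^s|v|_s\big).
\end{equation}
\end{lemma}

\begin{proof}
Take an even Schwartz function $\psi$ with $\psi(0)=1$ and spectrum in $\{1\le|\xi|\le2\}$. Put $\psi_x=\psi(\lambda(\cdot-x)/h)$. If $\lambda\ge1$ is large in terms of $\rho$, the off-diagonal row sums of the symmetric matrix $(|\psi_x(x')|)$ are at most $1/2$. Hence $y$ is interpolated by $F_y=\sum_xc_x\psi_x$ with $\|c\|_X\le2\|y\|_X$. Since $\sum_x|\psi_x|\le C$ and $\int|\psi_x|\le Ch^d$, Cauchy--Schwarz gives $\|F_y\|\le C\|c\|_X$. For \eqref{eq:pp}, scale to $h=1$ and sum the Sobolev embedding over unit cubes, each of which contains at most $C$ nodes.
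\end{proof}

\begin{lemma}[\textbf{Sampling inequality}]\label{lem:sampling}
Suppose Assumption~\ref{ass} holds. Then
\begin{equation}\label{eq:sampling}
\|v\|_*\le Ce^{-c\Psi}|v|_\cN+e^{Cn}\|v\|_X\qquad\text{for all }v\in\cN.
\end{equation}
In particular, $\|v-I_Xv\|_*\le Ce^{-c\Psi}|v|_\cN$.
\end{lemma}

\begin{proof}
We use the following result of Madych and Nelson \cite{MN}; see also \cite[Proposition~11.20]{Wendland}. There are an integer $N_d$ and a constant $C_d$ such that, if a cube $Q$ is divided into $(N_dk)^d$ equal subcubes and $Y\subset Q$ meets each of them, then $\|p\|_{L_\infty(Q)}\le C_d^k\max_Y|p|$ for all $p\in\Pi_{k-1}$.

Let $k\ge\max\{k_0,1\}$ and $r=A_0kh\le1$. Let $B=B(z,r)$ with $z\in\Ob$. By \eqref{eq:cone}, $\Omega\cap B$ contains a cube of side $\vartheta r/\sqrt d$. If the constant $A_0$ is large enough, its subcubes have side greater than $2h$, and so each contains a node. Together with \eqref{eq:poly} this gives
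\[
\|p\|_{L_\infty(B)}\le C^k\max_{X\cap B}|p|,\qquad p\in\Pi_{k-1}.
\]
Apply this to the Taylor polynomial of $v$ at $z$. Since $(dr)^k/k!\le(Ch)^k$, we get
\[
\|v\|_{L_\infty(B)}\le C^k\Big(\max_{X\cap B}|v|+h^k\max_{|\alpha|=k}\|D^\alpha v\|_{L_\infty(B)}\Big).
\]
The Sobolev embedding gives $\|D^\alpha v\|_{L_\infty(B)}\le C\sum_{|\alpha'|\le d}r^{|\alpha'|-d/2}\|D^{\alpha+\alpha'}v\|_{L_2(B)}$. Also $h\le r\le C^kh$. Multiply by $r^{d/2}$, square, and sum over a cover of $\Ob$ by such balls with bounded overlap. Using \eqref{eq:deriv} and $(h/\sigma)^\beta=h/\ell$, we obtain
\[
\|v\|_*\le C^k\Big(\|v\|_X+\sum_{j=k}^{k+d}h^j|v|_j\Big)
\le C^k\Big(\|v\|_X+|v|_\cN\sum_{j=k}^{k+d}\Big(\frac{Cjh}{\ell}\Big)^{j/\beta}\Big).
\]

Take $k=\lfloor\kappa n\rfloor$ with a small constant $\kappa\le1/A_0$, provided that this gives $k\ge\max\{k_0,d\}$. Then $jh/\ell\le2\kappa/\max\{1,\ell\}$. For small $\kappa$ the coefficient of $|v|_\cN$ is therefore at most $C(e\max\{1,\ell\})^{-k/\beta}\le Ce^{-c\Psi}$. In the remaining case $n$ is bounded. As $h_0$ is small, we then have $\ell\le1$ and $\Psi=n$, and we take $k=\max\{k_0,1\}$. The last statement follows from \eqref{eq:pyth}.
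\end{proof}

\begin{theorem}[\textbf{Inverse inequality}]\label{thm:inverse}
Suppose Assumption~\ref{ass} holds. Then
\begin{equation}\label{eq:inverse}
|u|_\cN+\|u\|_*\le e^{C\Psi}\|u\|_X\qquad\text{for all }u\in V_X .
\end{equation}
In particular, $\Lambda_2\le e^{C\Psi}$ and $\Lambda_\infty\le h^{-d/2}e^{C\Psi}$.
\end{theorem}

\begin{proof}
By \eqref{eq:pyth} and \eqref{eq:sampling}, it suffices to find $F\in\cN$ with $F=u$ on $X$ and $|F|_\cN\le e^{C\Psi}\|u\|_X$. If $\ell\le1$, take the band-limited interpolant from Lemma~\ref{lem:bandlimited} and use \eqref{eq:blnorm}.

Let $\ell>1$ and $k=\lceil e^2\omega\rceil\le C/h$. For $y\in\R^X$, let $p_y$ be the Taylor polynomial of $F_y$ of degree $k$ at the origin. Directional derivatives of $F_y$ of order $j$ are bounded by $C\omega^{j+d/2}\|F_y\|$. Hence
\[
\|F_y-p_y\|_{L_\infty(B_1)}\le Ch^{-d/2}e^{-k}\|y\|_X .
\]
For small $h$ this gives $\|y-p_y\|_X\le\frac12\|y\|_X$. So the linear map $y\mapsto p_y|_X$ has an inverse of norm at most two. Thus any data $y$ are interpolated by some $p\in\Pi_k$ with $\|p\|_{L_\infty(B_1)}\le Ch^{-d/2}\|y\|_X$. Apply this to the data $u/w$, with $w$ as in \eqref{eq:window2}, and take $F=pw$. The factor $h^{-d/2}$ is absorbed because $\Psi\ge1/h$.
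\end{proof}

\begin{remark}
The exponent in the bound for $|u|_\cN$ has the correct order for every $X$, once $n$ is large. Indeed, let $\chi\in V_X$ be the Lagrange function of a node $x$. By \eqref{eq:cone}, the set $X\setminus\{x\}$ has fill distance at most $Ch$. The sampling inequality for this set gives $\|\chi\|_X=h^{d/2}\le Ce^{-c\Psi}|\chi|_\cN$. For $m=0$ it follows that the least eigenvalue of the kernel matrix lies between $e^{-C\Psi}$ and $e^{-c\Psi}$.
\end{remark}

A large native norm does not by itself make an interpolant large on $\Omega$. The next theorem shows that, near the boundary, some interpolants are large nevertheless.

\begin{theorem}[\textbf{Runge's phenomenon for every quasi-uniform set}]\label{thm:runge}
Suppose Assumption~\ref{ass} holds. There is a constant $n_0$ such that
\[
\min\{\Lambda_2,\Lambda_\infty\}\ge e^{cn}\qquad\text{whenever }n\ge n_0 .
\]
In particular, $\log\Lambda_2\sim(\sigma/h)^\beta$ if $\ell\le1$ and $n\ge n_0$.
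\end{theorem}

\begin{proof}
We construct a function that is bounded on $X$, exponentially large near one boundary point, and almost reproduced by $I_X$. We shall fix $\varepsilon\le1/3$, then $t\le1/4$, and then $n_0$. Until the last line, $c$ and $C$ do not depend on $\varepsilon$ or $t$.

\emph{Step 1: Construction.} Let $z$ minimize $x_d$ over $\Ob$. Put $L=2\min\{\ell,1\}=2nh$, and use the coordinates $y=(x-z)/L$. In these coordinates $\Ob$ lies in $\{y_d\ge0\}$, and it lies in $B_1$ if $\ell\ge1$. Distinct nodes are at least $1/(\rho n)$ apart. Define
\[
Q(y)=|y+\be_d|^2-(1+t)^2,\qquad D=\{y:\ y_d\ge0,\ Q(y)<0\}.
\]
On the cap $D$ we have $y_d\le t$ and $|y|^2\le3t$. For $n\ge1/t$, a comparison of volumes shows that $D$ contains at most $Ct^{(d+1)/2}n^d$ nodes. By counting dimensions, we find $p_0\in\Pi_{k'}$ that vanishes at all these nodes, with
\[
k'\le Ct^{\frac12+\frac1{2d}}\,n,\qquad \|p_0\|_{L_\infty(B_1)}=1 .
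\]
Let $k=\lfloor\varepsilon n\rfloor$. We take $t$ so small and $n_0$ so large that $k'+d\le k$. With the Chebyshev polynomial $T_k$, put
\[
P=T_k(1-Q/2),\qquad \lambda=2\max\{1,\ell\}^{-1/\beta},\qquad w=w_{\lambda,2k+k'},\qquad g=p_0Pw .
\]

\emph{Step 2: Values at the nodes.} At a node in $D$ we have $g=0$. At any other node with $|y|\le1$ we have $0\le Q\le4$, so $|P|\le1$ and $|g|\le1$. Nodes with $|y|>1$ occur only if $\lambda=2$. There $|P|\le\max\{1,Q\}^k\le(2|y|)^{2k}$ and $|p_0|\le(2|y|)^{k'}$, so $|g|\le|y|^{-d}$. Summing over the separated nodes gives
\begin{equation}\label{eq:gsmall}
\max_X|g|\le1,\qquad \|g\|_X\le C(hn)^{d/2}\le CL^{d/2}.
\end{equation}

\emph{Step 3: Size near $z$.} By \eqref{eq:cone}, $\Omega\cap\{|y|\le t/2\}$ contains a ball $B^*$ of radius $\vartheta t/2$ in the $y$-coordinates. On $B^*$ we have $Q\le-t$. Hence
\[
P\ge\tfrac12(1+\sqrt t)^k\ge\tfrac12e^{k\sqrt t/2},\qquad w\ge e^{-3kt^2}\qquad\text{on }B^*.
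\]
By \eqref{eq:poly}, the $L_2(B^*,\d y)$ norm of $p_0$ is at least $(ct)^{k'+d}$. With respect to $\d x$ we therefore have
\[
\log\big(L^{-d/2}\|g\|_{L_2(B^*)}\big)\ge\tfrac12k\sqrt t-3kt^2-(k'+d)\log\frac1{ct}-1 .
\]
As $t\to0$, both $t^2$ and $t^{\frac12+\frac1{2d}}\log(1/t)$ are $o(\sqrt t)$. So, for any given $\varepsilon$, we can fix $t$ and $n_0$ such that
\begin{equation}\label{eq:glarge}
\|g\|_{L_2(B^*)}\ge L^{d/2}e^{\varepsilon\sqrt t\,n/4}\qquad(n\ge n_0).
\end{equation}

\emph{Step 4: Reproduction.} We have $\|p_0P\|_{L_\infty(B_1)}\le6^k$ and $2k+k'+d\le3k$. Lemma~\ref{lem:window} gives $\|g\|\le L^{d/2}e^{C\varepsilon\Psi}$. As a function of $x$, $g$ has bandwidth at most $3\lambda k/L$, and
\[
(3\sigma\lambda k/L)^\beta\le(3\varepsilon)^\beta\frac{(\sigma/h)^\beta}{\max\{1,\ell\}}=(3\varepsilon)^\beta n\le3\varepsilon n .
\]
By \eqref{eq:blnorm}, $|g|_\cN\le CL^{d/2}e^{C\varepsilon\Psi}$. Now fix $\varepsilon$ so small that the factor $e^{C\varepsilon\Psi}$ is cancelled by the factor $e^{-c\Psi}$ in Lemma~\ref{lem:sampling}. Then $\|g-I_Xg\|_{L_2(\Omega)}\le CL^{d/2}$, and \eqref{eq:glarge} gives
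\[
\|I_Xg\|_{L_2(B^*)}\ge L^{d/2}\big(e^{\varepsilon\sqrt t\,n/4}-C\big).
\]
The volume of $B^*$ is at most $L^d$. Comparing with \eqref{eq:gsmall} and enlarging $n_0$ proves both lower bounds.
\end{proof}

For large $\ell$, the exponents $n$ and $\Psi$ in the last two theorems differ by a factor $\log\ell$. We now show that this factor really occurs when $d\ge2$.

Let $M\ge2$ be an integer and $\tau=\vartheta h/(4\sqrt d)$. We start from the grid $\tau\Z^d$ and refine the $x_2$-axis by the factor $M$. Then we move the node at the origin to $\eta\be_1$, where $0<\eta\le\tau/2$. That is,
\begin{equation}\label{eq:badset}
Y=\Big(\frac\tau M\Z\,\be_2\cap\Ob\Big)\setminus\{0\},\qquad
X'=Y\cup\big((\tau\Z^d\cap\Ob)\setminus\{0\}\big),\qquad X=X'\cup\{\eta\be_1\}.
\end{equation}
By \eqref{eq:cone}, $X$ is $(h,CM)$-uniform for small $h$. The number $k=\#Y$ satisfies $cM/h\le k\le CM/h$.

\begin{theorem}[\textbf{Instability caused by one node}]\label{thm:displaced}
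Let $d\ge2$. There are constants $M_0$, $\ell_0$ and $C$, depending only on $\Omega$ and $\phi$, with the following property. If $M\ge M_0$, $\ell\ge\ell_0$ and $h$ is small, then $\eta$ can be chosen in \eqref{eq:badset} so that the Lagrange function $\chi\in V_X$ of the node $\eta\be_1$ satisfies
\begin{equation}\label{eq:displaced}
\|\chi\|_{L_2(\Omega)}\ge e^{-C\Psi}\big(k^{1-1/\beta}\sigma/C\big)^k\ge e^{\Psi}.
\end{equation}
In particular, $\min\{\Lambda_2,\Lambda_\infty\}\ge e^\Psi$.
\end{theorem}

\begin{proof}
No constant in this proof depends on $M$ or $\eta$. Since $\Psi\ge1/h$, fixed powers of $1/h$ are bounded by $e^{C\Psi}$. Put
\begin{equation}\label{eq:Ptau}
P_\tau(\zeta)=\prod_{1\le j\le1/\tau}\Big(1-\frac{\zeta^2}{j^2\tau^2}\Big).
\end{equation}
The product formulas for $\sin$ and $\sinh$ give $\frac12\le P_\tau(\eta)\le1$ and
\begin{equation}\label{eq:Pbound}
|P_\tau(\zeta)|\le e^{\pi/\tau}\max\{1,|\zeta|\}^{2/\tau},\qquad\zeta\in\mathbb C .
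\end{equation}

The polynomial $x_1P_\tau(x_1)$ has degree at most $C/h$ and vanishes on $X'$. Let $v$ be its product with the window in \eqref{eq:window2}. Then $|v|_\cN\le e^{C\Psi}$ and $v(\eta\be_1)\ge\eta e^{-C\Psi}$. Since $\chi=I_Xv/v(\eta\be_1)$, \eqref{eq:pyth} gives
\begin{equation}\label{eq:chinorm}
|\chi|_\cN\le e^{C_1\Psi}/\eta .
\end{equation}

On the $x_2$-axis, $\chi$ has $k$ zeros in $[-1,1]$. The remainder formula for polynomial interpolation and \eqref{eq:deriv} give
\[
|\chi(0)|\le\frac{\|\partial_2^k\chi\|_{L_\infty(\R^d)}}{k!}\le h^{-d/2}\,\delta\,|\chi|_\cN,
\qquad \delta:=\big(C_2k^{1/\beta-1}/\sigma\big)^k .
\]
For large $M_0$ we have $k\ge1/h$, and so $k^{1-1/\beta}\sigma\ge\ell^{1/\beta}$. For large $\ell_0$ it follows that
\[
\delta\le(e\ell)^{-k/(2\beta)}\le e^{-cM\Psi}.
\]
Choose $\eta=2h^{-d/2}e^{C_1\Psi}\delta$. If $M_0$ is large, then $\eta\le e^{-\Psi}\le\tau/2$, as required. By \eqref{eq:chinorm}, $|\chi(0)|\le\frac12$, whereas $\chi(\eta\be_1)=1$.

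Let $B\subset\Omega$ be a fixed ball about the origin, and let $j=k_0+d+2$. The mean value theorem, the Sobolev embedding and the Gagliardo--Nirenberg inequality give
\[
\frac1{2\eta}\le\|\nabla\chi\|_{L_\infty(B)}\le C\|\chi\|_{H^j(B)}
\le C\Big(\|\chi\|_{L_2(B)}+\|\chi\|_{L_2(B)}^{1/2}\,|\chi|_{2j}^{1/2}\Big).
\]
By \eqref{eq:deriv} and \eqref{eq:chinorm}, $|\chi|_{2j}\le e^{C\Psi}/\eta$. Therefore $\|\chi\|_{L_2(B)}\ge e^{-C\Psi}/\eta\ge e^{-C'\Psi}/\delta$. This is the first inequality in \eqref{eq:displaced}. The second follows by enlarging $M_0$.
\end{proof}

\section{Convergence and the choice of the shape parameter}\label{sec:convergence}

For a space $W$ equal to $H^s(\Omega)$ or $G^\gamma_R$, we write
\[
\cE(W)=\sup_{\|f\|_W\le1}\|f-I_Xf\|_{L_2(\Omega)}
\]
for the worst-case error. We first bound the error from above. Then we show that narrow kernels cannot approximate smooth functions well.

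\begin{lemma}[\textbf{A direct estimate}]\label{lem:direct}
Suppose Assumption~\ref{ass} holds and $\ell\le1$. For $s\ge s_0>d/2$ and $F\in H^s(\R^d)$,
\[
\|F-I_XF\|_*\le Ce^{-cn}\|F\|+C_{s_0}e^{Cn}(Ch)^s|F|_s .
\]
\end{lemma}

\begin{proof}
Write $F=F_1+F_2$, where $\widehat{F_1}$ is the restriction of $\widehat F$ to $B_{\kappa/h}$ and $0<\kappa\le1$. By \eqref{eq:blnorm}, $|F_1|_\cN\le Ce^{C\kappa^\beta n}\|F\|$. For a small constant $\kappa$, Lemma~\ref{lem:sampling} gives $\|F_1-I_XF_1\|_*\le Ce^{-cn}\|F\|$. Next,
\[
\|F_2\|+h^{s_0}|F_2|_{s_0}\le2(h/\kappa)^s|F|_s .
\]
Now bound $\|F_2\|_*$ and $\|I_XF_2\|_*$ by \eqref{eq:pp} and \eqref{eq:inverse}.
\end{proof}

\begin{lemma}\label{lem:fooling}
Suppose Assumption~\ref{ass} holds. There is a constant $c_*>0$ with the following property. If $\nu\in L_2(\R^d)$ satisfies $\|\widehat\nu\|_{L_2(|\xi|>1/h)}\le c_*\|\nu\|$, then there is $b\in\B_\omega$, $\omega=C/h$, such that
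\[
b|_X=0,\qquad\|b\|\le C\|\nu\|,\qquad\int b\nu\,\d x\ge\tfrac12\|\nu\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\widehat{\nu_1}$ be the restriction of $\widehat\nu$ to $B_{1/h}$, and let $y=\nu_1|_X$. By \eqref{eq:pp}, $\|y\|_X\le C\|\nu\|$. Put $b=\nu_1-F_y$, with $F_y$ from Lemma~\ref{lem:bandlimited}. Since $F_y$ is orthogonal to $\nu_1$,
\[
\int b\nu\,\d x=\|\nu_1\|^2-\int F_y\,(\nu-\nu_1)\,\d x\ge(1-c_*^2-Cc_*)\|\nu\|^2 .\qedhere
\]
\end{proof}

The next proof runs Schaback's doubling argument \cite{Schaback99} in reverse.

\begin{lemma}[\textbf{Saturation}]\label{lem:saturation}
Suppose Assumption~\ref{ass} holds and $\ell\le1$. There is a constant $A\ge0$, with $A=0$ if $a=0$, such that
\[
\cE(G^1_1)\ge h^Ae^{-Cn}.
\]
If $a=0$, this also holds for $\sigma<h$, with $n$ replaced by $1$.
\end{lemma}

\begin{proof}
Let $t=C_0(n+k_0\log(1/h))$, where $C_0\geq1$ is chosen below, and let $j=k_0/2$. Define
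\[
\nu_0(x)=e^{-t|x|^2},\qquad\nu=\Delta^j\nu_0,\qquad\widehat F(\xi)=\widehat\phi(\sigma\xi)\widehat\nu(\xi),\qquad v=F-I_XF .
\]
Since $k_0\ge a$, we have $F\in\cN$. Using $|\xi|^k\le k!\,e^{|\xi|}$ and $\sigma\geq h$, we get
\begin{equation}\label{eq:Fnorm}
\|F\|_{G^1_1}\le\int e^{|\xi|}|\widehat F(\xi)|\,\d\xi\le h^{-a}e^{Ct}.
\end{equation}

The frequency scale $\sqrt t$ of $\nu$ is $O(h^{-1/2})$. So Lemma~\ref{lem:fooling} applies for small $h$. The resulting function $b$ is orthogonal to $V_X$ in $\cN$, and $|b|_\cN\le e^{Cn}\|\nu\|$ by \eqref{eq:blnorm}. Hence
\[
\tfrac12\|\nu\|^2\le\int b\nu\,\d x=\langle b,F\rangle_\cN=\langle b,v\rangle_\cN\le e^{Cn}\|\nu\|\,|v|_\cN .
\]
Since $\|\nu\|\ge ct^{-d/4}$, this gives
\begin{equation}\label{eq:vlower}
|v|_\cN\ge e^{-Cn}t^{-d/4},
\end{equation}
with $C$ independent of $C_0$.

On the other hand, $|v|_\cN^2=\langle F,v\rangle_\cN=\int\nu_0\,\Delta^jv\,\d x$. Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near the origin, and write $\nu_0=\zeta\nu_0+(1-\zeta)\nu_0$. Integrate by parts in the first term, and use \eqref{eq:deriv} in the second. This gives
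\[
|v|_\cN^2\le Ct^{j}\|v\|_{L_2(\Omega)}+Ch^{-k_0}e^{-ct}|v|_\cN .
\]
By \eqref{eq:vlower}, the last term is at most $\frac12|v|_\cN^2$ if $C_0$ is large. Therefore $\|v\|_{L_2(\Omega)}\ge e^{-Ct}$. Dividing by \eqref{eq:Fnorm} and recalling the value of $t$ proves the claim.

If $a=0$, then $k_0=0$ and no power of $h$ appears. In that case the hypothesis $\sigma\ge h$ has been used only to ensure $n\ge1$.
\end{proof}

We can now describe the worst-case error up to the constants in the exponents.

\begin{theorem}[\textbf{Two-sided error bounds}]\label{thm:error}
Suppose Assumption~\ref{ass} holds. Let $s>d/2$, $\gamma\ge1$, $R\ge1$, and put $\Theta=(Rh)^{-1/\gamma}$. If $\ell\le1$, then
\begin{align}
h^Ae^{-Cn}+e^{cn}h^s&\lesssim\cE(H^s(\Omega))\lesssim e^{-cn}+e^{Cn}h^s,\label{eq:Hs}\\
h^Ae^{-Cn}+e^{cn-C\gamma\Theta}&\lesssim\cE(G^\gamma_R)\lesssim e^{-cn}+e^{Cn-c\Theta}.\label{eq:G}
\end{align}
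The constants $A$, $c$, $C$ do not depend on $s$, $\gamma$ or $R$. The upper bounds also hold for the error in $\|\cdot\|_*$. If $\ell>1$, the second term of each lower bound is still a lower bound.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} For \eqref{eq:Hs}, apply Lemma~\ref{lem:direct} to an extension of $f$.

For \eqref{eq:G}, let $\|f\|_{G^\gamma_R}\le1$ and $k\ge d$. Convolving an indicator function with $k$ mollifiers of radius $c/(Rk)$ gives a cutoff $\zeta_k\in C_c^\infty(U_R)$ with $0\le\zeta_k\le1$, $\zeta_k=1$ on $\Ob$, and
\[
|D^\alpha\zeta_k|\le(CRk)^{|\alpha|}\qquad(|\alpha|\le k).
\]
By the Leibniz rule, $F=\zeta_kf$ satisfies $\|F\|\le C$ and $|F|_k\le(CRk^\gamma)^k$. Lemma~\ref{lem:direct}, with $s=k$ and $s_0=d$, bounds the error by
\[
Ce^{-cn}+Ce^{Cn}(C_3Rhk^\gamma)^k .
\]
Take $k=\lfloor(eC_3Rh)^{-1/\gamma}\rfloor$ if this is at least $d$, and $k=d$ otherwise.

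\emph{Lower bounds.} The first terms follow from Lemma~\ref{lem:saturation}, since $G^1_1$ embeds continuously into both spaces. For the second terms, with $\ell$ arbitrary, we claim that some nonzero $F\in\B_\omega$, $\omega=C/h$, satisfies
\begin{equation}\label{eq:badF}
\|F-I_XF\|_{L_2(\Omega)}\ge ce^{cn}\|F\|.
\end{equation}
If $n$ exceeds a large constant, let $u\in V_X$ attain $\Lambda_2$, and let $F$ be its band-limited interpolant from Lemma~\ref{lem:bandlimited}. Then $I_XF=u$ and $\|F\|\le C\|u\|_X$, so \eqref{eq:badF} follows from Theorem~\ref{thm:runge}. If $n$ is bounded, fix $0\ne\nu\in C_c^\infty(\Omega)$ and let $F=b$ be given by Lemma~\ref{lem:fooling}. Then
\begin{equation}\label{eq:b}
b|_X=0,\qquad \|b\|_{L_2(\Omega)}\ge\tfrac12\|\nu\|\ge c\|b\|,
\end{equation}
which again gives \eqref{eq:badF}.

Finally, every $F\in\B_\omega$ satisfies $\|F\|_{H^s(\Omega)}\lesssim h^{-s}\|F\|$ and
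\[
\|F\|_{G^\gamma_R}\le C\omega^{d/2}\sup_k\frac{(\omega/R)^k}{(k!)^\gamma}\,\|F\|
\le C\omega^{d/2}e^{\gamma(\omega/R)^{1/\gamma}}\|F\|\lesssim e^{C\gamma\Theta}\|F\| .\qedhere
\]
\end{proof}

The unspecified constants disappear when one asks for convergence on a whole smoothness class.

\begin{theorem}[\textbf{Convergence criteria}]\label{thm:criteria}
Let $\phi$ satisfy \eqref{eq:decay}. Let $X_j$ be $(h_j,\rho)$-uniform with $h_j\to0$, and let $I_j$ be interpolation on $X_j$ with width $\sigma_j$. Suppose that $\sigma_j/h_j\to\infty$.
\begin{enumerate}
\item[(i)] Let $\gamma\ge1$. Then $I_jf\to f$ in $L_2(\Omega)$ for every $f\in G^\gamma$ if and only if
\[
\sigma_j=o\big(h_j^{1-1/(\beta\gamma)}\big).
\]
In particular, convergence for all real analytic functions is equivalent to $\ell_j\to0$.
\item[(ii)] $I_jf\to f$ in $L_2(\Omega)$ for every $f\in C^\infty(\Ob)$ if and only if
\[
\sigma_j=O\big(h_j\log^{1/\beta}(1/h_j)\big).
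\]
\end{enumerate}
If $a=0$, as for the Gaussian, then the condition $\sigma_j/h_j\to\infty$ is also necessary in both cases. Moreover, no choice of the $\sigma_j$ then gives uniform convergence for all $f\in C(\Ob)$.
\end{theorem}

\begin{proof}
The conditions in (i) and (ii) say that $(\sigma_j/h_j)^\beta$ is $o(h_j^{-1/\gamma})$ and $O(\log(1/h_j))$, respectively. Each implies $\ell_j\to0$, so that $n_j=(\sigma_j/h_j)^\beta\to\infty$. Sufficiency now follows from the upper bounds in \eqref{eq:G} and, with $s$ large, in \eqref{eq:Hs}.

Suppose that the interpolants converge for all $f\in G^\gamma$. By the Banach--Steinhaus theorem, $\cE_j(G^\gamma_R)$ is bounded in $j$ for each $R$. The lower bound in \eqref{eq:G} gives
\[
\limsup_j\ n_jh_j^{1/\gamma}\le C\gamma R^{-1/\gamma}.
\]
Letting $R\to\infty$, we find $n_jh_j^{1/\gamma}\to0$. Then eventually $\ell_j<1$ and $n_j=(\sigma_j/h_j)^\beta$. This proves (i).

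For (ii), the Banach--Steinhaus theorem in the Fr\'echet space $C^\infty(\Ob)$ gives an $s$ for which $\cE_j(H^s(\Omega))$ is bounded. Then \eqref{eq:Hs} gives $n_j=O(\log(1/h_j))$, and we conclude as before.

Now let $a=0$, and assume only convergence for all $f\in G^1$. The unit ball of $G^1_1$ is precompact in $G^1_2$ by the Arzel\`a--Ascoli theorem. Pointwise convergence of bounded operators on $G^1_2$ is uniform on this ball, so $\cE_j(G^1_1)\to0$. By Lemma~\ref{lem:saturation}, $\sigma_j/h_j$ has no bounded subsequence. Then $n_j\to\infty$, and the Lebesgue constants $\Lambda_\infty$ are unbounded by Theorem~\ref{thm:runge}. This rules out uniform convergence for all continuous functions.
\end{proof}

The convergence in (i) is uniform if, in addition, $n_j/\log(1/h_j)\to\infty$. This follows from the bound for $\|\cdot\|_*$ in Theorem~\ref{thm:error}.

\begin{theorem}[\textbf{Optimal shape parameter}]\label{thm:optimal}
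Suppose Assumption~\ref{ass} holds, with $h$ sufficiently small in terms of the parameters below.
\begin{enumerate}
\item[(i)] With $\Theta=(Rh)^{-1/\gamma}$,
\[
e^{-C\gamma\Theta}\lesssim\inf_{\sigma\ge h}\cE(G^\gamma_R)\lesssim e^{-c\Theta}.
\]
The lower bound holds for every method that recovers $f$ from $f|_X$. Suppose that $\gamma>1$ or that $R$ is large. Then, for fixed $\kappa>0$, every width with $\cE(G^\gamma_R)\le e^{-\kappa\Theta}$ satisfies $\sigma\sim h^{1-1/(\beta\gamma)}$.
\item[(ii)] There are $\theta_1,\theta_2\in(0,1)$, independent of $s$, such that
\[
h^{s-\theta_1(s-A)}\lesssim\inf_{\sigma\ge h}\cE(H^s(\Omega))\lesssim h^{\theta_2s}.
\]
For fixed $\kappa>A$, every width with $\cE(H^s(\Omega))\le h^\kappa$ satisfies $\sigma\sim h\log^{1/\beta}(1/h)$.
\end{enumerate}
Here the factors in $\sim$ may depend on $\kappa$.
\end{theorem}

\begin{proof}
(i) For the upper bound, choose $\sigma$ so that $n$ is a small constant multiple of $\Theta$, and use \eqref{eq:G}. Note that $\Theta\le1/h$, so that $\ell\le1$. The functions $\pm b$ in \eqref{eq:b} have the same data and belong to $\B_\omega$. This gives the lower bound for every method.

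If $\cE(G^\gamma_R)\le e^{-\kappa\Theta}$, the second term in the lower bound of \eqref{eq:G} gives $n\le C\gamma\Theta$. If $\gamma>1$ or $R$ is large, this forces $\ell<1$. The first term then gives $n\ge c\kappa\Theta$. Hence $(\sigma/h)^\beta\sim\Theta$.

(ii) For the upper bound, take $n=s\log(1/h)/(c+C)$ in \eqref{eq:Hs}. If $\ell\le1$, the inequality between weighted arithmetic and geometric means gives
\[
h^Ae^{-Cn}+h^se^{cn}\ge h^{s-\theta_1(s-A)},\qquad\theta_1=\frac c{c+C}.
\]
If $\ell>1$, the term $h^se^{c/h}$ is larger still. The last statement follows from the two terms of the lower bound, as in (i).
\end{proof}

Sobolev kernels attain the order $h^s$ on the same nodes \cite{NWW}, and the Gaussian attains it on an infinite lattice \cite{HMNW}. For the Gaussian, $A=0$. So Theorem~\ref{thm:optimal}(ii) shows that on a bounded domain it loses at least the fraction $\theta_1$ of this order, whatever its width.

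It remains to treat a fixed width when $\beta>1$. Then $\ell\to\infty$, and by Theorem~\ref{thm:criteria} the interpolants of some analytic function fail to converge. For the Gaussian in one variable, this cannot happen for an entire function \cite{Yarotsky}. Recall that an entire function on $\mathbb C^d$ has \emph{order} at most $\mu$ if it is $O(\exp|z|^{\mu'})$ for every $\mu'>\mu$.

\begin{theorem}[\textbf{Critical order for a fixed width}]\label{thm:fixed}
Let $\phi$ satisfy \eqref{eq:decay} with $\beta>1$. Fix $\sigma>0$, and put $\beta'=\beta/(\beta-1)$, so that $\beta'=2$ for the Gaussian.
\begin{enumerate}
\item[(i)] For every $\rho$ there are $\mu>\beta'$ and $c>0$ with the following property. If $f$ is entire of order less than $\mu$, and $h$ is small in terms of $f$, then
\[
\|f-I_Xf\|_{L_\infty(\Omega)}\le h^{c/h}\qquad\text{for all $(h,\rho)$-uniform sets }X .
\]
\item[(ii)] Let $d\ge2$. For every $\mu>\beta'$ there are a quasi-uniform sequence $X_j$ and an entire function $f$ of order at most $\mu$ such that
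\[
\limsup_{j\to\infty}\|I_{X_j}f\|_{L_2(\Omega)}=\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $H=h^{-1}\log(1/h)$. Then $\Psi=(\beta-1+o(1))H$ as $h\to0$.

(i) By Lemma~\ref{lem:sampling} and Theorem~\ref{thm:inverse}, there are $c_5,C_5>0$ such that, for small $h$ and every $F\in\cN$,
\begin{equation}\label{eq:split}
\|f-I_Xf\|_{L_\infty(\Omega)}\le e^{-c_5H}|F|_\cN+e^{C_5H}\|f-F\|_{L_\infty(B_1)}.
\end{equation}
Let $\beta'<\mu\le2\beta'$ and $|f(z)|\le C_f\exp|z|^\mu$. Put
\[
K=4\beta'C_5,\qquad k=\lceil K/h\rceil,\qquad\lambda=k^{-1/\beta'},\qquad r=k^{1/\mu}\le1/\lambda,\qquad w=w_{\lambda,k}.
\]
For a real unit vector $x$, the function $\zeta\mapsto(f/w)(\zeta x)$ is holomorphic on $|\zeta|\le2r$, because $2\lambda r<\pi$. There it is bounded by $C_fC^k$. Let $p$ be the Taylor polynomial of $f/w$ of degree $k$ at the origin, and let $F=pw$. Cauchy's estimates give
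\[
\|p\|_{L_\infty(B_r)}\le C_fC^k,\qquad\|f-F\|_{L_\infty(B_1)}\le C_fC^kk^{-k/\mu}.
\]
Since $(\lambda k)^\beta=k$, \eqref{eq:blnorm} and \eqref{eq:window} give $|F|_\cN\le C_fC^kk^{k(1/\beta'-1/\mu)}$.

Now $k\log k=(K+o(1))H$ and $K/\mu\ge2C_5$. So the second term in \eqref{eq:split} is at most $e^{-(C_5-o(1))H}$. Choose $\mu$ so close to $\beta'$ that $K(1/\beta'-1/\mu)\le c_5/2$. Then the first term is at most $e^{-(c_5/2-o(1))H}$.

(ii) Let $\mathcal A_\mu$ be the real Banach space of entire functions that are real on $\R^d$ and have finite norm $\sup_z|f(z)|\exp(-|z|^\mu)$. Let $X$, $k$ and $\chi$ be as in Theorem~\ref{thm:displaced}. With $P_\tau$ from \eqref{eq:Ptau}, put
\[
p(x)=\prod_{i\ne2}P_\tau(x_i)\prod_{y\in Y}\Big(1-\frac{x_2}{y_2}\Big).
\]
This polynomial vanishes on $X'$, and $p(\eta\be_1)=P_\tau(\eta)\ge\frac12$. Hence $I_Xp=P_\tau(\eta)\chi$.

With $J=\lfloor M/\tau\rfloor$ we have
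\[
\prod_{y\in Y}\Big(1+\frac1{|y_2|}\Big)\le\prod_{j=1}^J\Big(1+\frac{J+1}j\Big)^2=\binom{2J+1}{J}^2\le16^J .
\]
Together with \eqref{eq:Pbound}, this gives
\[
|p(z)|\le C^{M/h}\max\{1,|z|\}^{N},\qquad N=k+C/h .
\]
So $\|p\|_{\mathcal A_\mu}\le C^{M/h}N^{N/\mu}$. Comparing with \eqref{eq:displaced}, and using $cM/h\le k\le CM/h$, we find
\[
\log\frac{\|I_Xp\|_{L_2(\Omega)}}{\|p\|_{\mathcal A_\mu}}
\ge\Big(\frac1{\beta'}-\frac1\mu\Big)k\log\frac1h-CH-\frac{C_M}h
\ge\Big[cM\Big(\frac1{\beta'}-\frac1\mu\Big)-C\Big]H-\frac{C_M}h ,
\]
where $c$ and $C$ do not depend on $M$. Fix $M$ so large that the bracket is positive. Then the norms of the operators $I_X:\mathcal A_\mu\to L_2(\Omega)$ tend to infinity along a quasi-uniform sequence. The Banach--Steinhaus theorem provides $f$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have proved inverse inequalities for Gaussian and multiquadric trial spaces on bounded Lipschitz domains that are uniform in the shape parameter, together with lower bounds of the same exponential order. For quasi-uniform nodes in any dimension, they determine which widths give convergence for all analytic, Gevrey or smooth functions, and they give the order of the optimal width. They also show that the Gaussian is never of optimal order on Sobolev classes, and that with a fixed width it can diverge on entire functions of any order greater than two when $d\ge2$.

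Several questions are not settled here. The constants in the upper and lower exponents are not matched, so the fraction of the Sobolev order that is lost is unknown. The lower bounds concern widths chosen independently of the target function, and do not cover data-driven tuning. The convergence criteria are stated in $L_2$, and the bounds in $L_\infty$ carry an extra factor $h^{-d/2}$, which matters only if $n=O(\log(1/h))$. Finally, the proof of Theorem~\ref{thm:runge} uses the boundary. Restricted kernels on closed manifolds, the second setting of \cite{SunLing}, therefore need a different argument.

\end{document}
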